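\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lm}{\mathbin{\lfloor\!\lfloor}}
\newcommand{\mg}{\mathbin{\|}}
\newcommand{\cm}{\mathbin{|}}
\newcommand{\mv}[1]{\xrightarrow{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rw}{\simeq_{\rm r}}
\newcommand{\PAd}{\mathrm{PA}_\delta}
\newcommand{\tick}{\checkmark}

\title{On the Axiomatizability of Interleaving with Deadlock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The process algebra PA, with choice, sequential composition, merge and left merge, is known to have a finite equational basis modulo bisimilarity if the alphabet of actions is finite. We prove that this fails as soon as the deadlock constant $\delta$ is added. For every nonempty alphabet, $\PAd$ has no finite basis modulo bisimilarity, and not even a basis in a bounded number of variables. Moreover, no finite sound axiomatization derives all sound equations in a single variable. The same holds in the presence of the empty process. In the presence of the hidden action, it holds for every congruence between strong and rooted weak bisimilarity. All these results persist when the communication merge and the encapsulation operators of ACP are added, provided that some action is not the result of a communication, as is the case under handshaking.
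\end{abstract}

\section{Introduction}

Process algebras describe concurrent systems by terms, and the laws of their behavior by equations. A classic example is the algebra PA of Bergstra and Klop \cite{BK84}. Its terms are built from atomic actions by choice, sequential composition and an interleaving merge, with the left merge as an auxiliary operator. Adding a constant $\delta$ for deadlock yields $\PAd$, and adding communication and encapsulation to this yields ACP. Two further standard ingredients are the hidden action $\tau$ \cite{BK85} and the empty process $\eps$ (see \cite{BBR10}). Over a finite alphabet, each of PA, $\PAd$ and ACP has a finite sound axiomatization that is \emph{ground-complete} modulo bisimilarity, that is, it equates all bisimilar closed terms. Moller \cite{Mol90} showed that PA loses this property if the left merge is dropped.

Reasoning about a system with unspecified components calls for equations with variables, and a ground-complete axiomatization need not derive these. A sound axiomatization that derives all sound equations, with or without variables, is called a \emph{basis}. Equivalently, it is sound, ground-complete and $\omega$-complete. Which process algebras have a finite basis is a long-studied question; see the surveys \cite{AFIL05,AACIL21}.

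For bisimulation semantics and languages with a left merge, there is a series of positive answers. Moller \cite{Mol89} and Groote \cite{Gro90} gave bases for interleaving in languages that have $\delta$, but only action prefixing instead of general sequential composition. Finite bases were later found for CCS with left merge and communication merge \cite{AFIL09}, for communication-free fragments of CCS with restriction and relabeling \cite{AILT08}, and for interleaving modulo rooted branching, $\eta$-, delay and weak bisimilarity \cite{ACIL25}. These languages are again based on prefixing. So are those of \cite{VCL25}, where interleaving is shown to lack a finite basis modulo a range of semantics coarser than bisimilarity.

General sequential composition is harder to handle, because it interacts with the merge in laws such as $(x\cdot a)\lm a\approx(x\lm a)\cdot a$. The work closest to ours is that of Fokkink and Luttik \cite{FL00}, who in 2000 gave a basis for PA that is finite if the alphabet is finite. Their result does not cover deadlock. To our knowledge, it has remained open whether $\PAd$ has a finite basis. We answer this question in the negative, and prove the following.

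\begin{enumerate}
\item For every nonempty alphabet, finite or infinite, $\PAd$ has no finite basis modulo bisimilarity. In fact, for no $k$ do the sound equations with at most $k$ variables form a basis.

\item No set of sound equations of bounded size derives all sound $\PAd$ equations in \emph{one} variable. This is sharp, since the sound equations without variables do follow from such a set.

\item Both results remain true if $\eps$ is added. They also remain true if $\tau$ is added, modulo any congruence between strong and rooted weak bisimilarity. This includes rooted branching, $\eta$- and delay bisimilarity.

\item All of the above remains true if the communication merge and encapsulation operators are added, provided that some action is not the result of a communication. In particular it applies to ACP with any handshaking communication function.
\end{enumerate}

Our argument is proof-theoretic, in the tradition of \cite{Mol90} and \cite[Sect.~2.3]{AFIL05}: we find a property of terms that survives every derivation step, but separates the two sides of a sound equation. The equations rest on the following observation. If $Q$ cannot terminate successfully, then the context $(\_\mg a)\cdot Q$ does not distinguish $a+a\cdot Q$ from $a\cdot Q$. We hide this difference at the bottom of a chain of $n$ choices, whose depths grow geometrically. In any term equivalent to the two sides of the equation, a witness of the difference turns out to be present as a subterm either at all levels $2,\ldots,n$ of the chain or at none. An axiom with few variables can affect only a few levels, so it cannot remove all witnesses.

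The negative result is caused by the combination of deadlock and sequential composition. Over a finite alphabet, $\PAd$ becomes finitely based if $\delta$ is removed \cite{FL00}, and also if sequential composition is restricted to prefixing \cite{Mol89,AFIL09}.

Sect.~\ref{sec:prelim} fixes notation, and Sect.~\ref{sec:family} introduces the equations. The next three sections concern a single action without communication. Sect.~\ref{sec:live} studies the subterms that contribute to the behavior of a term, Sect.~\ref{sec:forks} defines the witnesses, and Sect.~\ref{sec:single} proves that the equations are not derivable. Sect.~\ref{sec:general} passes to arbitrary alphabets and contains the main theorem. Sect.~\ref{sec:con} gives a summary and some open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite processes}

Let $A$ be a nonempty set of \emph{visible} actions, called the \emph{alphabet}, and let $\tau\notin A$. We use $a,b,c$ for elements of $A$, and $\alpha$ for elements of $A\cup\{\tau\}$.

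\begin{definition}
A \emph{process} is, inductively, a finite set each element of which is either the symbol $\tick$ or a pair $(\alpha,p)$ with $p$ a process. We write $p\mv{\alpha}p'$ if $(\alpha,p')\in p$. We say that $p$ \emph{terminates}, written $p{\downarrow}$, if $\tick\in p$.
\end{definition}

Processes are the canonical representatives of finite acyclic labeled transition systems with termination: two processes are strongly bisimilar iff they are equal.

We call $p'$ a \emph{derivative of $p$ at distance $m$} if there is a possibly empty sequence of transitions from $p$ to $p'$ with exactly $m$ visible labels. We write $p\Rightarrow p'$ if $p'$ is a derivative at distance $0$. A derivative at distance $1$ is a \emph{successor}. The \emph{depth} $|p|$ is the largest distance at which $p$ has a derivative. A process is \emph{normed} if one of its derivatives terminates, and \emph{unnormed} otherwise. It is \emph{concrete} if none of its derivatives has a $\tau$-transition.

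\subsection{Weak bisimulation semantics}

\begin{definition}
\emph{Weak bisimilarity} $\simeq$ is the largest symmetric relation such that $p\simeq q$ implies:
\begin{itemize}
\item if $p\mv{\tau}p'$, then $q\Rightarrow q'$ for some $q'\simeq p'$;
\item if $p\mv{b}p'$, then $q\Rightarrow\mv{b}\Rightarrow q'$ for some $q'\simeq p'$; and
\item if $p{\downarrow}$, then $q\Rightarrow q'$ for some terminating $q'$.
\end{itemize}
Processes $p$ and $q$ are \emph{rooted weakly bisimilar}, written $p\rw q$, if both or neither terminate, and each transition $\mv{\alpha}$ of either process is matched by a sequence $\Rightarrow\mv{\alpha}\Rightarrow$ of the other, with weakly bisimilar targets.
\end{definition}

Clearly $\rw$ is included in $\simeq$. Rooted branching, $\eta$- and delay bisimilarity \cite{GW96} are included in $\rw$. On concrete processes all these relations are equality. A reader who is interested only in strong bisimilarity may therefore read $\simeq$, $\rw$ and $\Rightarrow$ as equality throughout.

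If $p\simeq q$, then each derivative of $p$ at distance $m$ is weakly bisimilar to a derivative of $q$ at distance $m$. Also, $\simeq$ preserves depth and normedness. A concrete process has only itself as a derivative at distance $0$. Hence:
\begin{equation}\label{eq:inert}
\text{if $p\simeq R$ with $R$ concrete, $p'$ is a derivative of $p$, and $p'\Rightarrow p''$, then $p'\simeq p''$.}
\end{equation}

\subsection{Process algebras $\PAd$ and ACP}

A \emph{communication function} is a commutative and associative partial function $\gamma:A\times A\to A$. It is \emph{handshaking} if $\gamma(\gamma(a,b),c)$ is never defined. The constants and operators are interpreted as usual, where $H\subseteq A$:
\[
\delta=\emptyset\qquad \eps=\{\tick\}\qquad \alpha=\{(\alpha,\eps)\}\qquad p+q=p\cup q
\]
\[
\begin{array}{rcl}
p\cdot q&=&\{(\alpha,p'\cdot q): p\mv{\alpha}p'\}\ \cup\ (q\text{ if }p{\downarrow}\text{, and }\emptyset\text{ otherwise})\\[1mm]
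p\mg q&=&(p\lm q)+(q\lm p)+(p\cm q)\\[1mm]
p\lm q&=&\{(\alpha,p'\mg q): p\mv{\alpha}p'\}\\[1mm]
p\cm q&=&\{(\gamma(b,c),p'\mg q'): p\mv{b}p',\ q\mv{c}q',\ \gamma(b,c)\text{ defined}\}\ \cup\ (p\cap q\cap\{\tick\})\\[1mm]
\partial_H(p)&=&\{(\alpha,\partial_H(p')): p\mv{\alpha}p',\ \alpha\notin H\}\ \cup\ (p\cap\{\tick\})
\end{array}
\]
We mostly write $pq$ for $p\cdot q$. Sequential composition binds strongest and $+$ weakest. By $a^m$ we denote the sequential composition of $m$ copies of $a$, with $a^0=\eps$.

The signature of $\PAd$ consists of $\delta$, the actions in $A$, and $+$, $\cdot$, $\mg$, $\lm$; here $\gamma$ is empty. The signature of ACP also contains $\cm$ and the $\partial_H$. We call a signature $\Sigma$ \emph{admissible} if it is obtained from that of $\PAd$ by adding any selection of the operators $\cm$ and $\partial_H$, and at most one of the constants $\eps$ and $\tau$. A \emph{$\Sigma$-process} is the value of a closed term over $\Sigma$.

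If $\tau\notin\Sigma$, then all $\Sigma$-processes are concrete. If $\eps\notin\Sigma$, then a terminating derivative of a $\Sigma$-process can only be $\eps$, which plays the role of the usual termination state. So for admissible $\Sigma$:
\begin{equation}\label{eq:zero}
\text{a $\Sigma$-process $r$ of depth $0$ satisfies $r\Rightarrow\eps$ if it is normed, and $r\Rightarrow\delta$ otherwise.}
\end{equation}

The following standard facts hold for all processes, and will be used without mention.
\begin{itemize}
\item Sequential composition is associative, the merge is commutative, both have unit $\eps$, and $p\mg\delta=p\delta$.
\item Each of $pq$ and $p\mg q$ is normed iff both $p$ and $q$ are. If $p$ is unnormed, then $pq=p$.
\item $|p\mg q|=|p|+|q|$ and $|p|\le|pq|\le|p|+|q|$. If $p$ has a terminating derivative at distance $m$, then $|pq|\ge m+|q|$.
\item If $p\simeq p'$, then $pq\simeq p'q$ and $p\mg q\simeq p'\mg q$.
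\end{itemize}
On $\Sigma$-processes, $\rw$ is preserved by $+$, $\cdot$, $\mg$, $\lm$ and $\partial_H$ \cite{BK85}. It is trivially preserved by $\cm$ if $\gamma$ is empty.

\subsection{Axiomatization}

Terms $t,u,v,w$ over $\Sigma$ may contain variables $x,y,z,\ldots$ from a countably infinite set. By a subterm we always mean an occurrence. The \emph{leaves} of a term are its occurrences of constants and variables, and its \emph{size} is the number of leaves. A \emph{valuation} $\eta$ maps variables to $\Sigma$-processes, and $\eta(t)$ is the resulting value of $t$. Closed terms also denote their values.

An equation $t\approx u$ is \emph{sound} modulo an equivalence $\equiv$ if $\eta(t)\equiv\eta(u)$ for all valuations $\eta$. Given a set $E$ of equations, an \emph{$E$-step} replaces a subterm $\sigma(t)$ by $\sigma(u)$, where $\sigma$ is a substitution and $t\approx u$ or $u\approx t$ is in $E$. An equation is derivable from $E$ in equational logic iff its sides are connected by a finite sequence of $E$-steps. A \emph{basis} modulo $\equiv$ is a set of sound equations from which all sound equations are derivable.

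\section{A Family of Deadlock Laws}\label{sec:family}

Fix an $a\in A$ and let $Q=a\delta+aa\delta$. This process is unnormed and has depth $2$. Define
\[
\begin{array}{rcl@{\qquad\qquad}rcl}
L_0&=&a(a+aQ)& L_j&=&a+y_jL_{j-1}\\
K_0&=&aaQ& K_j&=&a+y_jK_{j-1}
\end{array}
\]
for $j\ge1$. All our results come from the equations
\[
{\rm D}_n\qquad (xL_n\lm a)\,Q\ \approx\ (xK_n\lm a)\,Q\qquad\qquad(n\ge0).
\]
The two sides differ in one summand $a$, at the bottom of $L_n$. Suppose this summand is executed. If the parallel $a$ has already been performed, the state $Q$ is reached, just as with the summand $aQ$. Otherwise the state $aQ$ is reached, and the right-hand side gets there by performing the parallel $a$ instead.

\begin{proposition}\label{prop:sound}
For every $\gamma$ and every admissible $\Sigma$, each ${\rm D}_n$ is sound modulo strong bisimilarity.
\end{proposition}

\begin{proof}
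For a process $p$, put
\[
f(p)=pQ\qquad g(p)=(p\lm a+p\cm a)Q\qquad h(p)=(p\mg a)Q=g(p)+af(p).
\]
Write $p\sim q$ if $f(p)=f(q)$ and $(p\lm a)Q=(q\lm a)Q$ and $(p\cm a)Q=(q\cm a)Q$. This implies $h(p)=h(q)$. The three maps involved distribute over $+$, so $\sim$ is preserved by $+$. Furthermore,
\[
f(\alpha p)=\alpha f(p)\qquad(\alpha p\lm a)Q=\alpha h(p)\qquad(\alpha p\cm a)Q=\gamma(\alpha,a)f(p),
\]
where an undefined $\gamma(\alpha,a)$ is read as $\delta$. Hence
\begin{equation}\label{eq:prefix}
f(p)=f(q)\text{ and }h(p)=h(q)\quad\text{imply}\quad\alpha p\sim\alpha q.
\end{equation}
For any process $s$, the product $sp$ is the sum of the $\alpha(s'p)$ with $s\mv{\alpha}s'$, and of $p$ if $s{\downarrow}$. So by induction on $s$, $p\sim q$ implies $sp\sim sq$.

Since $QQ=Q$, we have $f(a+aQ)=aQ=f(aQ)$. It follows that $h(a+aQ)=g(a)+h(aQ)$. Now $g(a)=aaQ+\gamma(a,a)Q$ is included in $h(aQ)=ah(Q)+\gamma(a,a)Q+aaQ$. Thus $h(a+aQ)=h(aQ)$, and $L_0\sim K_0$ by (\ref{eq:prefix}). By induction, $\eta(L_j)\sim\eta(K_j)$ for all $j$ and all valuations $\eta$. So $\eta(xL_n)\sim\eta(xK_n)$, which gives the claim.
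\end{proof}

\begin{remark}
If the summands $a$ were omitted from $L_j$ and $K_j$ for $j\ge1$, then ${\rm D}_n$ would follow from ${\rm D}_0$ by substituting $xy_n\cdots y_1$ for $x$. These summands prevent the chain from being split into sequential factors.
\end{remark}

\section{Live Subterms}\label{sec:live}

In Sects.~\ref{sec:live}--\ref{sec:single} we assume that $A=\{a\}$, that $\gamma$ is empty, and that $\Sigma$ is an admissible signature with no encapsulation operator other than $\partial=\partial_{\{a\}}$. ``Sound'' means sound modulo $\rw$, which in this setting is a congruence. Note that $p\cm q$ and $\partial(p)$ always have depth $0$, and that $\partial$ distributes over all binary operators.

A term may have subterms that never become active, such as $t$ in $\delta t$. The next definition sets these aside.

\begin{definition}
Fix a valuation $\eta$. An argument of a term $t$ is \emph{live}, unless $|\eta(t)|=0$, or it is the second argument of a sequential composition whose first argument has an unnormed value. The \emph{live subterms} of $t$ are $t$ itself and the live subterms of its live arguments.
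\end{definition}

The following property will distinguish instances of $K_j$ from instances of $L_j$. It is invariant under $\simeq$.

\begin{definition}
A process is \emph{flawed} if it has, at a positive distance, an unnormed derivative of depth greater than $3$.
\end{definition}

\begin{lemma}\label{lem:live}
Let $t$ be a term and $\eta$ a valuation.
\begin{enumerate}
\item If $v$ is a live subterm of $t$, then $|\eta(v)|\le|\eta(t)|$. If moreover $\eta(v)$ is flawed, then so is $\eta(t)$.
\item $|\eta(t)|$ is at most the sum of the depths of the values of the live leaves of $t$.
\item If $t$ has size at most $S$ and $|\eta(t)|>S$, then $|\eta(t)|/S\le|\eta(z)|\le|\eta(t)|$ for some variable $z$ in $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to consider a live argument $v$. If $s$ is a derivative of $\eta(v)$ at distance $m>0$, then $\eta(t)$ has a derivative of the form $s$, $sq$ or $s\mg q$ at distance at least $m$. For the second argument of a sequential composition, this uses that the first argument is normed. For the second argument of a left merge, it uses that the first has a transition, since $|\eta(t)|>0$. Each of $s$, $sq$ and $s\mg q$ has depth at least $|s|$, and is unnormed if $s$ is. Both claims follow.

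(2) This follows by induction on $t$. The depth of $p+q$, $pq$, $p\mg q$ and $p\lm q$ is at most $|p|+|q|$, and $pq=p$ if $p$ is unnormed.

(3) By (2), the value of some live leaf has depth at least $|\eta(t)|/S>1$. This leaf must be a variable, and (1) gives the upper bound.
\end{proof}

Next we show that a sound equation cannot discard a live variable. We use the familiar device of detecting a variable by substituting a long sequence of actions for it; see, e.g., \cite[Sect.~5.3]{CFG15} for its use in a weak semantics. Here we must take care that the substitution does not change which subterms are live.

\begin{lemma}\label{lem:variable}
Let $t\approx u$ be sound, and let $|\eta(z)|>0$. If $z$ has a live occurrence in $t$ under $\eta$, then it has a live occurrence in $u$ under $\eta$.
\end{lemma}

\begin{proof}
Let the \emph{type} of a process $p$ consist of $\partial(p)$ and the truth values of three statements: $p$ has a transition; $p$ has a transition to a normed process; $|p|>0$. The type determines whether $p$ terminates and whether it is normed. By inspection of the operators, the type of a result is determined by the types of the arguments. For instance, $p\lm q$ has a transition to a normed process iff $p$ has one and $q$ is normed, and it has positive depth iff $p$ has a transition and $|p|+|q|>0$. So two valuations that give each variable the same type have the same live subterms.

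For $\ell\ge1$, let $\eta_\ell$ differ from $\eta$ only at $z$. Put $\eta_\ell(z)=\eta(z)+a^\ell$ if $\eta(z)$ has a transition to a normed process, and $\eta_\ell(z)=\eta(z)+a^\ell\delta$ otherwise. This is a $\Sigma$-process of the same type as $\eta(z)$. By soundness and Lem.~\ref{lem:live}(1), $|\eta_\ell(u)|=|\eta_\ell(t)|\ge\ell$. If $z$ had no live occurrence in $u$, then Lem.~\ref{lem:live}(2) would bound $|\eta_\ell(u)|$ independently of $\ell$.
\end{proof}

\section{Forks}\label{sec:forks}

In this section and the next, fix integers $S\ge2$ and $n\ge2$, and put
\[
d_j=4(S+1)^j\quad(j\ge0),\qquad\qquad N_j=d_j-d_{j-1}=Sd_{j-1}\quad(j\ge1).
\]
Let ${\rm D}_{n,S}$ be the instance of ${\rm D}_n$ with $a^{N_j}$ substituted for each $y_j$. Its only variable is $x$. In these two sections, $L_j$ and $K_j$ denote the corresponding closed instances. We put $R_j=K_jQ$, so that
\[
R_0=aaQ,\qquad R_j=aQ+a^{N_j}R_{j-1},\qquad |K_j|=|R_j|=d_j.
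\]
For $j\ge1$, the concrete process $R_j$ has exactly two successors, $Q$ and $P_j=a^{N_j-1}R_{j-1}$. For $1\le m\le N_j$, each derivative of $R_j$ at distance $m$ is either $a^{N_j-m}R_{j-1}$ or a derivative of $Q$.

\subsection{Factorizations}

We study the ways to write $R_j$ as a product $se$. We exclude those in which a side branch $aQ$ lies wholly within $s$.

\begin{definition}\label{def:fork}
Let $2\le j\le n$. A pair of processes $(s,e)$ is a \emph{$j$-pair} if
\begin{itemize}
\item $se\simeq R_j$, and
\item no derivative $s'$ of $s$ with $|s'e|>3$ has a successor that is weakly bisimilar to $Q$.
\end{itemize}
A \emph{$j$-fork} is a flawed process $s$ such that $(s,e)$ is a $j$-pair for some $e$.
\end{definition}

Being a $j$-fork is invariant under $\simeq$. The basic example is $K_j$. It is flawed because of its derivative $K_0$. And $(K_j,Q)$ is a $j$-pair, because the only derivative of $K_j$ with successor $Q$ is $aQ$, and $|aQQ|=3$.

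\begin{lemma}\label{lem:step}
Let $se\simeq R$ with $R$ concrete, and let $R\mv{a}R'$. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] $s$ has a successor $s'$ with $s'e\simeq R'$; or
\item[(b)] $s\Rightarrow s_0$ for a terminating $s_0$, and $e$ has a successor that is weakly bisimilar to $R'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some successor of $se$ is weakly bisimilar to $R'$. By (\ref{eq:inert}) we may assume that the path to it ends with its $a$-transition. If all transitions on the path stem from $s$, then (a) holds. Otherwise $e$ takes over at or before the $a$-transition, and (b) holds.
\end{proof}

\begin{lemma}\label{lem:basic}
Let $(s,e)$ be a $j$-pair, and $s'$ a derivative of $s$.
\begin{enumerate}
\item If $s=s_1s_2$, then $(s_1,s_2e)$ is a $j$-pair.
\item If $s'e\simeq R_i$ with $i\ge2$, then $(s',e)$ is an $i$-pair. In particular, if $s\Rightarrow s'$, then $(s',e)$ is a $j$-pair.
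\item If $s'e\simeq a^mR_i$ with $m\ge0$ and $i\ge1$, then $s'$ is normed. In particular this is so if $s\Rightarrow s'$ or $s'e\simeq P_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let a derivative $s_1'$ of $s_1$ have a successor $s_1''\simeq Q$. Then $s_1''$ is unnormed, so the derivative $s_1's_2$ of $s$ has the successor $s_1''s_2=s_1''$. Hence $|s_1's_2e|\le3$.

(2) This is immediate from Def.~\ref{def:fork} and (\ref{eq:inert}).

(3) Otherwise $s'=s'e$ has a derivative that is weakly bisimilar to $R_i$. This derivative has depth greater than $3$ and a successor weakly bisimilar to $Q$, contrary to Def.~\ref{def:fork}.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $(s,e)$ be a $j$-pair.
\begin{enumerate}
\item If $|s|=0$, then $s\simeq\eps$ and $s\Rightarrow\eps$.
\item If $|s|>0$, then $|e|\le3$, and $s$ has a terminating derivative at distance at least $d_j-d_1$.
\end{enumerate}
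Consequently, every $j$-fork $s$ satisfies $d_j-3\le|s|\le d_j$.
\end{lemma}

\begin{proof}
(1) All derivatives of $s$ are at distance $0$, so they are normed by Lem.~\ref{lem:basic}(3). Hence $s\simeq\eps$. A maximal path from $s$ ends in a normed process without transitions, which is $\eps$.

(2) Suppose that $|e|>3$, and let $s'$ be any successor of $s$. If $s'e\simeq Q$, then $|s'e|<|e|$, so $s'$ is unnormed and $s'=s'e\simeq Q$. This is excluded by Def.~\ref{def:fork}. Hence $s'e\simeq P_j$, and $s'$ is normed by Lem.~\ref{lem:basic}(3). Since $s$ has a successor, it follows that $|e|\le|P_j|<d_j$.

It also follows that case (b) of Lem.~\ref{lem:step} applies to $R_j\mv{a}Q$. So $s$ has a terminating derivative at distance $0$, and every successor of $e$ is a successor of $se$. A deepest successor of $e$ has depth at least $3$, and is therefore weakly bisimilar to $P_j$. Thus $|e|=d_j$, a contradiction. We conclude that $|e|\le3$.

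There is a path of length $d_j-d_1$ from $R_j$ to $R_1$, on which all processes have depth greater than $3$. Apply Lem.~\ref{lem:step} along this path. Case (b) cannot occur, since $|e|\le3$. So $s$ has a derivative $s'$ at distance $d_j-d_1$ with $s'e\simeq R_1$, and $s'$ is normed by Lem.~\ref{lem:basic}(3).

The last claim holds because a flawed process has positive depth, and $|s|\le|se|\le|s|+|e|$.
\end{proof}

\subsection{Forks as values of subterms}

We now show that a fork has forks of all lower levels among its derivatives, and that no operator can produce a fork as a derivative unless a subterm supplies one.

\begin{lemma}\label{lem:descend}
For $3\le j\le n$, every $j$-fork has a derivative that is a $(j-1)$-fork.
\end{lemma}

\begin{proof}
Let $(s,e)$ be a $j$-pair, and let $s_0$ be an unnormed derivative of $s$ at distance $m>0$ with $|s_0|>3$. Then $s_0=s_0e$ is weakly bisimilar to a derivative of $R_j$ at distance $m$. If $m\le N_j$, that derivative is $a^{N_j-m}R_{j-1}$, which contradicts Lem.~\ref{lem:basic}(3). So $m>N_j$, and the path to $s_0$ passes through a flawed process $s'$ at distance $N_j$. Since $|s'e|>3$, we have $s'e\simeq R_{j-1}$. Now apply Lem.~\ref{lem:basic}(2).
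\end{proof}

\begin{lemma}\label{lem:prime}
If $s_1s_2$ or $s_1\mg s_2$ is a $j$-fork, then $s_1$ or $s_2$ is a $j$-fork.
\end{lemma}

\begin{proof}
Call the given fork $s$, and let $(s,e)$ be a $j$-pair. By Lem.~\ref{lem:basic}(3), $s$ is normed. Hence so are $s_1$ and $s_2$.

\medskip\noindent
\emph{Sequential composition.} By Lem.~\ref{lem:basic}(1), $(s_1,s_2e)$ is a $j$-pair, to which we apply Lem.~\ref{lem:pair}.

If $|s_1|=0$, then $s_1\Rightarrow\eps$. So $s\Rightarrow s_2$, and $(s_2,e)$ is a $j$-pair. Each derivative of $s$ at a positive distance is a derivative of $s_2$ at that distance, so $s_2$ is flawed.

If $|s_1|>0$, then $|s_2|\le|s_2e|\le3$. So a derivative witnessing that $s$ is flawed has the form $s_1's_2$, with $s_1'$ a derivative of $s_1$ at a positive distance. Since $s_2$ is normed, $s_1'$ is unnormed and equals $s_1's_2$. So $s_1$ is flawed.

\medskip\noindent
\emph{Merge.} By symmetry, let $|s_1|\ge|s_2|$. Suppose first that $|s_2|=0$. For each derivative $s_2'$ of $s_2$ we have $s\Rightarrow s_1\mg s_2'$, so $s_2'$ is normed by Lem.~\ref{lem:basic}(3). Hence $s_2\simeq\eps$ and $s\simeq s_1$, and we are done.

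We show that $|s_2|>0$ is impossible. In that case, pick a deepest successor $s_i'$ of $s_i$, for $i=1,2$. We have $|s_1|\ge(d_j-3)/2>3$. So the successors $(s_1'\mg s_2)e$ and $(s_1\mg s_2')e$ of $se$ have depth greater than $2$, and thus
\begin{equation}\label{eq:both}
(s_1'\mg s_2)e\ \simeq\ P_j\ \simeq\ (s_1\mg s_2')e.
\end{equation}
Apply Lem.~\ref{lem:step} to $R_j\mv{a}Q$.

In case (a), $(s_1''\mg s_2'')e\simeq Q$, where one of the $s_i''$ is a successor of $s_i$ and the other is a derivative at distance $0$. If $s_2''$ is the successor, then $(s_1\mg s_2'')e\simeq Q$ by (\ref{eq:inert}), contradicting $|s_1|>3$. If $s_1''$ is the successor, then $(s_1''\mg s_2)e\simeq Q$ by (\ref{eq:inert}). So $(s_1''\mg s_2')e$ has depth at most $1$. But it is a successor of $(s_1\mg s_2')e\simeq P_j$, and the only successor of $P_j$ has depth $d_j-2$.

In case (b), $s_1$ and $s_2$ both have a terminating derivative at distance $0$, and $e$ has a successor weakly bisimilar to $Q$. By (\ref{eq:both}) and Lem.~\ref{lem:basic}(3), $s_1'$ and $s_2'$ are normed. So each $s_i$ also has a terminating derivative at some distance $m_i\ge1$. Then $s$ has a terminating derivative at distance $m_i$. Hence $R_j$ has a derivative at distance $m_i$ with successor $Q$, which forces $m_i\ge N_j$. But then $|s|\ge2N_j>d_j$.
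\end{proof}

From now on, terms are evaluated by the following valuation $\rho$, unless another one is named:
\[
M=d_n+6,\qquad X=a+a^M,\qquad\rho(x)=aX,\qquad\rho(z)=\delta\ \text{ for }z\ne x.
\]
We say that a term \emph{contains a $j$-fork} if it has a live subterm whose value is a $j$-fork.

\begin{proposition}\label{prop:down}
If a term contains an $n$-fork, then it contains a $j$-fork for every $2\le j\le n$.
\end{proposition}

\begin{proof}
By Lem.~\ref{lem:descend}, it suffices to prove that $t$ contains a $j$-fork whenever some derivative $s$ of $\rho(t)$ is a $j$-fork. We use induction on $t$. If $s=\rho(t)$, there is nothing to prove, so let $s\ne\rho(t)$.

Values of leaves have no flawed derivatives, and $|\rho(t)|>0$. So the head of $t$ is $+$, $\cdot$, $\mg$ or $\lm$. Then either $s$ is a derivative of the value of a live argument, or both arguments are live and $s$ is $s_1s_2$ or $s_1\mg s_2$, with $s_1$ and $s_2$ derivatives of their values. By Lem.~\ref{lem:prime}, in both cases the induction hypothesis applies to a live argument.
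\end{proof}

\section{Nonderivability for a Singleton Alphabet}\label{sec:single}

For terms equivalent to the sides of ${\rm D}_{n,S}$ we prove a converse of Prop.~\ref{prop:down}. Put
\[
T=(XK_n\mg a)Q\qquad\text{and}\qquad G=(K_n\mg a)Q.
\]
Let $\rho_0$ map all variables to $\delta$. We call a term $w$ \emph{relevant} if $\rho(w)\rw aT$ and $\rho_0(w)\rw\delta$. The right-hand side of ${\rm D}_{n,S}$ is relevant, and steps with sound equations preserve relevance.

\subsection{The context of the variable}

A \emph{frame} is a process tagged as either \emph{sequential} or \emph{parallel}. A \emph{context} $C$ is a finite sequence of frames. The process $C[s]$ is obtained from $s$ by applying the frames in order, where a sequential frame $p$ maps $s$ to $sp$ and a parallel frame $p$ maps $s$ to $s\mg p$.

\begin{lemma}\label{lem:locate}
Suppose that $\rho_0(t)$ has no transitions.
\begin{enumerate}
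\item Every transition of $\rho(t)$ has the form $\rho(t)\mv{a}C[X]$, where the frames of $C$ are $\Sigma$-processes.
\item Let $v$ be a live subterm of $t$ with $0<|\rho(v)|\le M$. Then there are a transition and a context $C$ as in \emph{(1)}, and a live subterm $t'$ of $t$ in which $v$ is live, such that $\rho(t')$ is a frame of $C$. If this frame is sequential, then all earlier frames are normed.
\end{enumerate}
\end{lemma}

\begin{proof}
For every term $u$ we have $\partial(\rho(u))=\partial(\rho_0(u))$, since this holds for variables. In particular $\rho(u){\downarrow}$ iff $\rho_0(u){\downarrow}$, and $\rho(u)=\rho_0(u)$ if the head of $u$ is $\cm$ or $\partial$.

We call the following arguments \emph{enabled}: both arguments of $t_1+t_2$ and of $t_1\mg t_2$; the first argument of $t_1\lm t_2$ and of $t_1t_2$; and the second argument of $t_1t_2$ if $\rho(t_1){\downarrow}$. For $t$ of one of these four forms, the transitions of $\rho(t)$ are those of its enabled arguments $t_i$, with the value of the other argument applied to the target as a frame where appropriate. The same is true under $\rho_0$. So $\rho_0(t_i)$ has no transitions if $t_i$ is enabled. We prove both claims by induction on $t$.

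(1) For $t=x$ take the empty context. If $t$ is another leaf, or has head $\cm$ or $\partial$, then $\rho(t)=\rho_0(t)$ has no transitions. Otherwise apply induction to an enabled argument, and append at most one frame.

(2) By Lem.~\ref{lem:live}(1), $\rho(t)$ has a transition. So $|\rho(t)|>M$ by (1), and $v\ne t$. Hence $v$ is live in a live argument $t_i$ of $t$. If $t_i$ is enabled, apply induction and append at most one frame. Otherwise $i=2$ and $t_1$ is enabled, and we take $t'=t_2$. There are two cases.
\begin{itemize}
\item $t=t_1\lm t_2$. Then $\rho(t_1)$ has a transition, with a target $C[X]$ by (1). Append the parallel frame $\rho(t_2)$.
\item $t=t_1t_2$, where $\rho(t_1)$ is normed but does not terminate. Then $\rho(t_1)$ has a transition to a normed process, of the form $C[X]$ by (1). So all frames of $C$ are normed. Append the sequential frame $\rho(t_2)$.\qedhere
\end{itemize}
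\end{proof}

\begin{lemma}\label{lem:context}
Let $C[X]\simeq T$, where all parallel frames of $C$ have positive depth. Then $C$ has exactly one parallel frame $r$, and $|r|=1$. Let $p$ and $q$ be the sequential compositions of the frames before and after $r$, respectively, an empty composition being $\eps$. Then
\[
(p\mg r)q\simeq G,\qquad\text{and}\qquad(p\mg r')q\simeq R_n\ \text{ for every successor $r'$ of $r$.}
\]
\end{lemma}

\begin{proof}
Call a process \emph{shallow} if its depth is at most $d_n+3=M-3$. Call it \emph{steep} if it is not shallow but has a shallow successor. The successors of $T$ are $G$, which is shallow; $XR_n$, which is steep; and $(a^{M-1}K_n\mg a)Q$, which is neither. The successors of $XR_n$ are $R_n$, which is shallow, and $a^{M-1}R_n$, which is neither.

The process $C[\eps]$ is a derivative of $C[X]$ both at distance $1$ and at distance $M$. Since $|T|\le M+d_n+3$, it is shallow. So $C[\eps]\simeq G$.

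Let $C'$ arise from $C$ by replacing a parallel frame with one of its successors. Then $C'[s]$ is a successor of $C[s]$ for every $s$. So $C'[\eps]$ is shallow, and $C'[X]$ is a steep successor of $C[X]$. Hence $C'[X]\simeq XR_n$ and $C'[\eps]\simeq R_n$. If a parallel frame of $C'$ had a successor, then in the same way $C'[X]$ would have a steep successor, which $XR_n$ does not have. So the depths of the parallel frames of $C$ add up to at most $1$.

If $C$ had no parallel frame, then $C[X]=X\cdot C[\eps]$. Its only successor that is not shallow would be $a^{M-1}C[\eps]$, which is not steep. This contradicts $C[X]\simeq T$. So $C[s]=(sp\mg r)q$ with $|r|=1$, and the claims are the two relations $C[\eps]\simeq G$ and $C'[\eps]\simeq R_n$.
\end{proof}

The next lemma uses the parallel $a$ to show that the side branches cannot be completed within $p$.

\begin{lemma}\label{lem:inner}
Let $p$, $q$ and $r$ be as in Lem.~\ref{lem:context}.
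\begin{enumerate}
\item $(p,e)$ is an $n$-pair for some $e$.
\item If $r$ is normed, then $|q|\le d_1+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove the following property of $G$.
\begin{equation}\label{eq:G}
\text{If a derivative $U$ of $G$ with $|U|>4$ has a successor $U'$ with $|U'|=3$, then $U'=aQ$.}
\end{equation}
This is clear if $U'$ is a derivative of $R_n$, because $aQ$ is the only such derivative of depth $3$. Otherwise $U=(k\mg a)Q$ and $U'=(k'\mg a)Q$, for derivatives $k\mv{a}k'$ of $K_n$ with $|k'|\le2$. If $k$ were a derivative of $aQ$, then $U=k\mg a$ would have depth at most $4$. So $k$ has the form $a^mK_i$. The only possible successor of such a process with depth at most $2$ is $\eps$. Hence $U'=aQ$.

(1) Pick a successor $r_0$ of $r$ without transitions, so that $r_0\in\{\eps,\delta\}$, and let $e=r_0q$. Then $(s\mg r_0)q=se$ for every $s$. In particular $pe\simeq R_n$.

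Suppose that a derivative $s$ of $p$ with $|se|>3$ has a successor $s'\simeq Q$. The derivative $(s\mg r)q$ of $(p\mg r)q\simeq G$ has the successor $se$, so its depth exceeds $4$. It also has the successor $(s'\mg r)q=s'\mg r\simeq Q\mg r$, of depth $3$. By (\ref{eq:G}), $Q\mg r\simeq aQ$. But $Q\mg r$ has the successor $\delta\mg r$ of depth $1$, while the only successor of $aQ$ has depth $2$. So there is no such $s$, and $(p,e)$ is an $n$-pair.

(2) Suppose that $|p|=0$. Then $p\simeq\eps$ by Lem.~\ref{lem:pair}(1). So $rq\simeq G$, and $r'q\simeq R_n$ for every successor $r'$ of $r$. Taking $r'=r_0$ gives $r_0=\eps$ and $q\simeq R_n$. Now $G\mv{a}aQ$, but $aQ$ is neither $R_n$ nor a successor of $R_n$. This contradicts Lem.~\ref{lem:step}.

So $|p|>0$. By Lem.~\ref{lem:pair}(2), $p$ has a terminating derivative at distance at least $d_n-d_1$. If $r$ is normed, then so does $p\mg r$. Hence $d_n-d_1+|q|\le|G|\le d_n+3$.
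\end{proof}

\begin{proposition}\label{prop:up}
If a relevant term contains a $j$-fork for some $2\le j\le n$, then it contains an $n$-fork.
\end{proposition}

\begin{proof}
Let $v$ be a live subterm of the relevant term $w$ such that $\rho(v)$ is a $j$-fork. Since $\rho_0(w)\rw\delta$, the process $\rho_0(w)$ has no transitions. Let $C$ and $t'$ be given by Lem.~\ref{lem:locate}(2). Since $\rho(w)\rw aT$ and $T$ is concrete, $C[X]\simeq T$. By Lems.~\ref{lem:live}(1) and~\ref{lem:pair}, the process $s=\rho(t')$ is flawed, and
\begin{equation}\label{eq:deep}
|s|\ \ge\ d_2-3\ >\ d_1+3.
\end{equation}

Replace each parallel frame of $C$ of depth $0$ by the sequential frame $\eps$ if it is normed, and by the sequential frame $\delta$ otherwise. By (\ref{eq:zero}), the new context $\tilde C$ satisfies $C[X]\Rightarrow\tilde C[X]$. So $\tilde C[X]\simeq T$ by (\ref{eq:inert}). Let $p$, $q$ and $r$ be obtained from $\tilde C$ by Lem.~\ref{lem:context}. Since $|r|=1$, the frame $s$ is sequential, and so all earlier frames are normed.

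If $r$ came before $s$, then $r$ would be normed and $q=q_1sq_2$ with $q_1$ normed. Lem.~\ref{lem:inner}(2) would give $|s|\le|q|\le d_1+3$, contrary to (\ref{eq:deep}). So $p=p_1sp_2$ for some $p_1$ and $p_2$.

By Lems.~\ref{lem:inner}(1) and~\ref{lem:basic}(1), there is an $e$ such that both $(p_1s,p_2e)$ and $(p_1,sp_2e)$ are $n$-pairs. Since $|sp_2e|>3$, Lem.~\ref{lem:pair} applied to the second pair yields $p_1\Rightarrow\eps$. So $p_1s\Rightarrow s$, and $(s,p_2e)$ is an $n$-pair by Lem.~\ref{lem:basic}(2). Thus the value of the live subterm $t'$ is an $n$-fork.
\end{proof}

\subsection{The invariant}

\begin{proposition}\label{prop:single}
Let $E$ be a set of sound equations, each side of which has size at most $S$ and at most $n-2$ distinct variables. Then ${\rm D}_{n,S}$ is not derivable from $E$.
\end{proposition}

\begin{proof}
The right-hand side of ${\rm D}_{n,S}$ is relevant and contains an $n$-fork, namely the live subterm $K_n$. The left-hand side contains none. Indeed, its subterms in which $x$ occurs have depth greater than $d_n$. Its other subterms are not flawed, since each of their unnormed derivatives at a positive distance is a derivative of $Q$.

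It therefore suffices to prove the following: if a relevant term $w$ contains an $n$-fork, and $w'$ is obtained from $w$ by an $E$-step, then $w'$ contains an $n$-fork. Let the step replace $\sigma(t)$ by $\sigma(u)$, and define the valuation $\eta$ by $\eta(z)=\rho(\sigma(z))$.

The $n-1$ intervals $(d_{j-1},d_j]$ with $2\le j\le n$ are disjoint. So we can choose $j$ such that $(d_{j-1},d_j]$ contains $|\eta(z)|$ for no variable $z$ of $t$. The depth of a $j$-fork lies between $d_j-3$ and $d_j$, and $d_j-3>Sd_{j-1}$. Hence, by Lem.~\ref{lem:live}(3),
\begin{equation}\label{eq:gap}
\text{no subterm of $t$ has a $j$-fork as its value under $\eta$.}
\end{equation}

By Prop.~\ref{prop:down}, $w$ has a live subterm $v$ whose value is a $j$-fork. Consider the positions of $w$ that are not strictly inside the replaced subterm. At these positions, the subterms of $w$ and $w'$ have rooted weakly bisimilar values. So such a position is live in $w$ iff it is live in $w'$. There are two cases.
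\begin{itemize}
\item $v$ is at such a position. Then the subterm of $w'$ at the same position is live, and its value is a $j$-fork.
\item $v$ is strictly inside $\sigma(t)$. By (\ref{eq:gap}), it lies within $\sigma(z)$ for an occurrence of a variable $z$ in $t$. Then $\sigma(t)$ is live in $w$, this occurrence of $z$ is live in $t$ under $\eta$, and $v$ is live in $\sigma(z)$. In particular $|\eta(z)|>0$. By Lem.~\ref{lem:variable}, $z$ has a live occurrence in $u$ under $\eta$. Since $\sigma(u)$ is live in $w'$, a copy of $v$ is live in $w'$.
\end{itemize}
In both cases the relevant term $w'$ contains a $j$-fork. By Prop.~\ref{prop:up}, it contains an $n$-fork.
\end{proof}

\section{From a Singleton Alphabet to Arbitrary Alphabets}\label{sec:general}

We now drop the assumptions made at the start of Sect.~\ref{sec:live}. The general case is reduced to Prop.~\ref{prop:single} by a translation of terms, following the method of \cite{AFIM10} for lifting negative results to larger languages.

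\begin{proposition}\label{prop:general}
Let $\Sigma$ be admissible, and suppose that $a\in A$ is not in the range of $\gamma$. Let $S,n\ge2$. Let $E$ be a set of equations that are sound modulo $\rw$, each side of which has size at most $S$ and at most $n-2$ distinct variables. Then ${\rm D}_{n,S}$ is not derivable from $E$.
\end{proposition}

\begin{proof}
Obtain $\hat t$ from $t$ by replacing each visible action other than $a$ with $\delta$, replacing $\partial_H$ with $\partial_{\{a\}}$ if $a\in H$, and erasing $\partial_H$ if $a\notin H$. This yields terms over an admissible signature $\hat\Sigma$ with alphabet $\{a\}$, which we interpret with the empty communication function. The translation preserves size and variables, commutes with substitutions, and leaves ${\rm D}_{n,S}$ unchanged. So it turns a derivation of ${\rm D}_{n,S}$ from $E$ into one from $\hat E=\{\hat t\approx\hat u:(t\approx u)\in E\}$. By Prop.~\ref{prop:single}, it remains to check that $\hat E$ is sound modulo $\rw$.

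Let $\pi=\partial_{A\setminus\{a\}}$. Since $a$ is not in the range of $\gamma$, the map $\pi$ deletes every transition that results from a communication. So by induction on $t$,
\[
\pi(\eta(t))=(\pi\circ\eta)(\hat t)
\]
for every valuation $\eta$ over $\Sigma$. Every closed $\hat\Sigma$-term is a translation, so every valuation over $\hat\Sigma$ has the form $\pi\circ\eta$. As $\pi$ preserves $\rw$, soundness of $t\approx u$ implies soundness of $\hat t\approx\hat u$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Sigma$ be an admissible signature, and suppose that some action in $A$ is not in the range of $\gamma$. Let $\equiv$ be any equivalence between strong bisimilarity and rooted weak bisimilarity. Then, modulo $\equiv$:
\begin{enumerate}
\item there is no basis whose equations have a bounded number of variables; and
\item no set of sound equations of bounded size derives all sound equations in one variable.
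\end{enumerate}
In particular, there is no finite basis.
\end{theorem}

\begin{proof}
Form the equations ${\rm D}_n$ with an action $a$ outside the range of $\gamma$. By Prop.~\ref{prop:sound}, they and their instances are sound modulo $\equiv$. Every equation that is sound modulo $\equiv$ is sound modulo $\rw$.

(1) Suppose that ${\rm D}_{k+2}$ is derivable from sound equations with at most $k$ variables each. The derivation uses finitely many of them. Let $S\ge2$ bound the sizes of their sides. Then they also derive the instance ${\rm D}_{k+2,S}$, contrary to Prop.~\ref{prop:general}.

(2) Let $S\ge2$ bound the sizes of the sides of the given equations. Each side has at most $S$ variables. By Prop.~\ref{prop:general}, the one-variable equation ${\rm D}_{S+2,S}$ is not derivable.
\end{proof}

The hypothesis on $\gamma$ holds if $\gamma$ is empty. It also holds for every other handshaking $\gamma$: if $\gamma(b,c)$ is defined, then $b$ is not in the range of $\gamma$.

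\begin{corollary}
Let the alphabet be nonempty.
\begin{enumerate}
\item $\PAd$, with or without $\eps$, has no finite basis modulo strong bisimilarity.
\item $\PAd$ with $\tau$ has no finite basis modulo rooted branching, $\eta$-, delay or weak bisimilarity.
\item For every handshaking communication function, ACP with or without $\eps$ has no finite basis modulo strong bisimilarity, and ACP with $\tau$ has none modulo rooted branching bisimilarity. The same holds if encapsulation is omitted.
\end{enumerate}
\end{corollary}

\begin{remark}
For an infinite alphabet it is customary to count an axiom scheme with action parameters as a single axiom. Thm.~\ref{thm:main}(1) also excludes bases that are finite in this sense. It even excludes finitely many schemes whose parameters range over arbitrary closed terms, since all their instances have a bounded number of variables.
\end{remark}

\section{Conclusion}\label{sec:con}

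The finite basis theorem for PA does not survive the addition of deadlock. The obstruction needs only one action and one variable, and involves neither communication nor encapsulation. It is not removed by abstracting from hidden actions. Table~\ref{tab:summary} places the results next to the known ones.

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|}
\hline
& strong bisimilarity & rooted branching bisimilarity\\
& & (with $\tau$)\\
\hline
$\delta$, prefixing, $+$, $\mg$, $\lm$ & yes \cite{Mol89,AFIL09} & yes \cite{ACIL25}\\
\hline
PA & yes \cite{FL00} & not considered here\\
\hline
$\PAd$ & \textbf{no} & \textbf{no}\\
\hline
ACP with handshaking & \textbf{no} & \textbf{no}\\
\hline
\end{tabular}
\caption{Existence of a finite basis over a finite nonempty alphabet}\label{tab:summary}
\end{table}

Our theorem does not cover communication functions whose range is the whole alphabet, nor signatures with both $\eps$ and $\tau$. We also leave open whether the equational theory of $\PAd$ is decidable, and whether it follows from finitely many sound conditional equations.

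\end{document}
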